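# The many-body critical atom number of dipolar droplets at finite interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations find that dipolar bosons form a self-bound droplet at fewer atoms than the extended Gross-Pitaevskii equation (eGPE) predicts, and that the threshold depends on the short-range potential. Here we prove both statements for a family of soft-core dipolar Hamiltonians, and we determine their critical atom number asymptotically exactly. The limit taken is $a_{dd}/R\to0$ with $(1-a_s/a_{dd})R/a_{dd}$ fixed, where $R$ is the range of the core. The threshold is that of an explicit density functional with no adjustable parameter. It stays below the eGPE value by a finite factor, and it decreases with $R$ at fixed $a_s$ and $a_{dd}$. Below it the Hamiltonian has no bound state, however weakly bound.

## I. Introduction

Quantum fluctuations can stop the collapse of an attractive Bose gas [1]. In dipolar gases this produces droplets that are self-bound above a critical atom number [2]. They are usually described by the eGPE [3], which adds the zero-range Lee-Huang-Yang (LHY) energy [4] to mean-field theory.

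Böttcher *et al.* [5] found indications that the measured critical number lies below the eGPE value. Their Monte Carlo thresholds were also lower, and they varied between potentials with the same scattering length. A functional fitted to bulk Monte Carlo data has since reproduced the measurements [6]. Other approaches renormalize the couplings [7,8], and finite-range effects also lower the simulated threshold of Bose mixtures [9]. These results are numerical or rest on approximations without error control. On the rigorous side, the dipolar mean-field energy has been derived for trapped gases [10], and the critical mass of the eGPE itself has been bounded [11]. A recent review lists the microscopic justification of the droplet energy as open [12].

Here we obtain the critical number directly from the $N$-body Hamiltonian, with matching upper and lower bounds, in a regime where the eGPE is wrong at leading order. The closest precedent for the method is the proof of Dyson's formula for charged bosons [13,14], where a gradient energy also competes with a local Bogoliubov energy. Bogoliubov theory for weak, soft potentials was justified in Ref. [15]. A threshold needs more than such energy asymptotics, because arbitrarily weak binding must also be excluded.

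## II. Model

We set $\hbar=m=1$, measure lengths in units of $R$, and write $\int_k=\int d^3k/(2\pi)^3$. For $N$ bosons in free space,

$$H=T+\sum_{i<j}v(x_i-x_j),\qquad T=-\tfrac12\sum_i\nabla_i^2 .$$

Let $E(N)$ be the bottom of the spectrum. An extra atom can be placed far away, so $E(N+1)\le E(N)\le0$. As in Ref. [5], the critical number $N_c$ is the smallest $N$ with $E(N)<0$.

Let $\phi\propto(1-|x|^2)_+^5$ and $u\propto(1-|x|)_+^2$ have unit integral, and define the form factor

$$\chi(k)=c_\phi\int_k^\infty t\,\hat\phi(t)^2\,dt,\qquad\chi(0)=1 .$$

It is strictly decreasing and obeys $1-\chi=O(k^2)$, $\chi\asymp(1+k)^{-12}$ and $|\chi'|\lesssim(1+k)^{-13}$. Also $\hat u\asymp(1+k)^{-4}$. The interaction is

$$v=\lambda v_d+\lambda^2\beta u,\qquad \hat v_d=w(k)=\frac{k_z^2}{k^2}\chi(k),\qquad\lambda=\frac{12\pi a_{dd}}R,\tag{1}$$

with $\beta>0$. For $|x|>2$ it equals the dipolar potential $3a_{dd}(1-3z^2/|x|^2)/|x|^3$. Since $\hat v\ge0$, no product state has negative energy, so any binding is due to correlations.

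The $s$-wave scattering length of the full potential is (Appendix A)

$$4\pi a_s=\frac\lambda3-\lambda^2(I-\beta)+O(\lambda^3),\qquad I=\int_k\frac{w^2}{k^2}.\tag{2}$$

We let $\lambda\to0$ at a fixed value of

$$\eta=\frac{R}{36\pi a_{dd}}\Big(1-\frac{a_s}{a_{dd}}\Big)\in(0,I).$$

Thus $\beta=I-\eta+O(\lambda)$ and $1-a_s/a_{dd}=3\lambda\eta$. In this limit the healing length of a critical droplet stays comparable to $R$.

## III. Theory

Restoring $R$, consider the functional

$$\mathcal E[n]=\frac12\int|\nabla\sqrt n|^2+2\pi\int_k\Big[a_s+a_{dd}\Big(\frac{3k_z^2}{k^2}-1\Big)\Big]|\hat n|^2+\gamma\int(12\pi a_{dd}n)^{5/2}F(12\pi a_{dd}nR^2).\tag{3}$$

Here $\gamma=4/(45\pi^2)$ and, with $\epsilon=k^2/2$,

$$F(\rho)=\frac1{2\gamma\rho^{5/2}}\int_k\Big[\sqrt{\epsilon^2+2\rho\epsilon w}-\epsilon-\rho w+\frac{\rho^2w^2}{k^2}\Big].\tag{4}$$

The function $F$ decreases strictly from 1 to 0. At small argument,

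$$F(\rho)=1-\frac{45}{56}\sqrt\rho\int_0^\infty\frac{1-\chi^3}{k^2}\,dk+o(\sqrt\rho).\tag{5}$$

We define $N_*(R)=\inf\{\int n:\mathcal E[n]<0\}$.

For $R=0$, Eq. (3) is the eGPE functional with the LHY factor $\mathrm{Re}\,Q_5$ of Ref. [4], up to a factor $1+O(\lambda)$ in $\gamma$. The eGPE threshold is proportional to $\gamma$, so $N_{\rm eGPE}=N_*(0)[1+O(\lambda)]$. The common approximation $Q_5\approx1+\frac32(a_{dd}/a_s)^2$ would multiply it by 0.96.

**Theorem 1.** *Fix $\eta\in(0,I)$. There is $p>0$ such that, as $\lambda\to0$,*

$$N_c=N_*(R)\,[1+O(\lambda^p)],\qquad N_*(R)\asymp\lambda^{-3}\sqrt{\ln(1/\lambda)} .$$

**Theorem 2.** *Fix also $0\le\tau<1$. There is $c>0$, independent of $\lambda$, such that for small $\lambda$ and at the same $a_s$ and $a_{dd}$,*

$$N_*(R)\le(1-c)\,N_*(\tau R).$$

The model of range $\tau R>0$ has parameters $\lambda/\tau$ and $\tau\eta$, so Theorem 1 covers it as well. The two theorems therefore give

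$$\limsup_{\lambda\to0}\frac{N_c(R)}{N_{\rm eGPE}}<1,\qquad\limsup_{\lambda\to0}\frac{N_c(R)}{N_c(\tau R)}<1.\tag{6}$$

The first inequality is the downward shift seen in Ref. [5]. The second is its non-universality, now with a definite sign. Neither disappears as the gas parameter tends to zero.

The shift can be bounded using eGPE data alone. For any profile $n$ with negative eGPE energy, Appendix D gives

$$N_*(R)\le\frac{\int n^{5/2}F(12\pi a_{dd}nR^2)}{\int n^{5/2}}\int n.\tag{7}$$

The origin of the effect is visible in Eq. (4). The scattering length contains a second-order attraction from all momenta, and the LHY energy is the part of this attraction that the medium screens. A finite range leaves less to screen. The stabilizing repulsion is then weaker, and a smaller, denser droplet can bind.

## IV. Conclusion

We have determined the many-body binding threshold of the Hamiltonians (1) to leading order. It is given by Eq. (3), lies below the eGPE threshold, and is not a function of $a_s$ and $a_{dd}$ alone. No thermal renormalization of $a_{dd}$ is needed for this shift.

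The result is asymptotic and concerns soft cores. The exponent $p$ is small, and we have not evaluated $c$. The potentials of Ref. [5] have hard cores with $R\sim a_{dd}$, so the theorems do not predict the dysprosium numbers. At the density quoted there, however, $\sqrt{12\pi a_{dd}nR^2}\approx0.27\,R/a_{dd}$, so the expansion parameter in Eq. (5) is appreciable. Comparing Eq. (3) with simulations of the potential (1) would show how far it remains accurate.

## Appendix A: Scattering length

The inverse transform $\check\chi$ is radial, bounded, supported in $|x|\le2$ and of unit integral. Since $v_d=-\partial_z^2(-\Delta)^{-1}\check\chi$, Newton's theorem gives the dipolar tail. The spherical average of $v_d$ is $\check\chi/3$, and $(-\Delta)^{-1}v_d=O((1+|x|)^{-1})$.

Write the zero-energy solution as $1+f$. The equation

$$f=-(-\Delta)^{-1}v-(-\Delta)^{-1}(vf)$$

is a contraction in the norm $\sup(1+|x|)|f|$ for small $\lambda$. Inserting the first iterate into $4\pi a_s=\lim_{r\to\infty}\int_{|x|<r}v(1+f)$ gives Eq. (2). By continuity in $\beta$, every $\eta\in(0,I)$ is attained.

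## Appendix B: Local energy

From now on $R=1$, $\rho=\lambda n$ and $\ell=\ln(1/\lambda)$. Constants $C,c>0$ may depend on $\eta$ and $\tau$, but not on $\lambda$ or $N$. Put

$$K[n]=\tfrac12\int|\nabla\sqrt n|^2,\qquad D[n]=\int_k\frac{k_z^2}{k^2}|\hat n|^2 .$$

With $q=(1+2\rho w/\epsilon)^{1/2}$, define

$$g(\rho)=\tfrac12\int_k\epsilon(q-1)=\int_k\frac{\rho w}{1+q},\qquad e_B(\rho)=g-\tfrac12\rho v_d(0)=-\int_k\frac{\rho^2w^2}{\epsilon(1+q)^2}.$$

Then $h:=\gamma\rho^{5/2}F=e_B+I\rho^2/2$, and

$$\mathcal E=K+\tfrac\lambda2D+\tfrac12(I-\eta)\int\rho^2+\int e_B(\rho).\tag{B1}$$

Only the last term is negative. The integrals give

$$-C\min(\rho,1)\le e_B'\le0,\qquad0\le g\le C\sqrt\rho.\tag{B2}$$

The integrands of $g$ and $e_B$ have $k$-gradients bounded by $C\rho k^{-1}(1+k)^{-12}$. Their sums over $k\in(\pi/L)\mathbb N^3$ with $|k|\le L$ therefore equal $L^3g$ and $L^3e_B$ up to $O(\rho L^2)$. This holds whether or not the coordinate planes are included.

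We also have $h=\frac12\int_k\epsilon\,j(\rho w/\epsilon)$, where $j(x)=\sqrt{1+2x}-1-x+x^2/2$ is increasing. Rescaling $k$ by $\sqrt\rho$ shows that $F$ decreases strictly from $F(0)=1$. For large $\rho$, $F\sim I/(2\gamma\sqrt\rho)$. Equation (5) follows by dominated convergence from $j'\le3x^2/2$ and $j\sim x^3/2$.

The dilation $n_\alpha(x)=\alpha n(\sqrt\alpha\,x)$ has mass $\alpha^{-1/2}\int n$ and energy

$$\mathcal E[n_\alpha]=\sqrt\alpha\Big\{\mathcal E[n]+\int\big[\alpha^{-2}h(\alpha\rho)-h(\rho)\big]\Big\}.\tag{B3}$$

With $x=\rho w/\epsilon$,

$$\rho^3\partial_\rho\frac h{\rho^2}=\int_k\frac{2\epsilon x^3}{q(1+q)^3}\ge c\min(\rho^{5/2},\rho).$$

To see this, restrict to $k^2\sim\min(\rho,1)$ and $k_z^2\ge k^2/2$. Define $\mathcal A=\int\min(\rho^2,\rho)$ and $\mathcal B=\int\min(\rho^{5/2},\rho)$. For $\frac12\le\alpha\le1$ we obtain

$$\mathcal E[n_\alpha]\le\sqrt\alpha\,\{\mathcal E[n]-c(1-\alpha)\mathcal B\},\qquad\mathcal B\ge\mathcal A^{3/2}\Big(\int\rho\Big)^{-1/2}.\tag{B4}$$

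The second inequality is Hölder's.

## Appendix C: Density of a critical droplet

Let $\mathcal E_\tau\ge\mathcal E$ be the functional with $h$ replaced by $h_\tau=\gamma\rho^{5/2}F(\tau^2\rho)$. Its threshold is $N_*(\tau)$.

Take $\rho=\rho_0e^{-x_\perp^2/b^2-z^2/Z^2}$, with $\rho_0$ so small that the local energy is at most $-\eta\rho^2/4$. Relative to $\int\rho^2$, the term $K$ is $O(1/(\lambda b^2))$ and the term $\lambda D$ is $O(\lambda^{-1}(b/Z)^2\ln(Z/b))$. Choosing $b=A\lambda^{-1/2}$ and $Z=Ab\sqrt{\ell/\lambda}$ with a large constant $A$ makes the energy negative. Hence

$$N_*(\tau)\le C\lambda^{-3}\sqrt\ell\qquad(0\le\tau\le1).\tag{C1}$$

**Lemma 1.** *If $n\ge0$ has mass $N$, then for every ball $B_r$ and every $Z>0$,*

$$\int_{B_r}n\le Cr\Big[\frac NZ+\Big(\frac{ZD}{\ln(e+Z/r)}\Big)^{1/2}\Big].$$

*In particular, $\int_{B_r}n\le Cr(ND)^{1/3}$.*

*Proof.* The case $Z\le16r$ is trivial. Otherwise center the ball at 0 and let $\Phi=\Phi_1(x_\perp)\Phi_2(z)$. The factor $\Phi_1$ is 1 up to radius $r$ and falls logarithmically to 0 at radius $r(Z/r)^{1/4}$. The factor $\Phi_2$ rises linearly from 0 to 1 on $[-r,r]$ and returns linearly to 0 over a length $Z$. Then

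$$\frac1{2r}\int_{B_r}n-\frac NZ\le\int n\,\partial_z\Phi\le\sqrt D\,\|\nabla\Phi\|_2,\qquad\|\nabla\Phi\|_2^2\lesssim\frac Z{\ln(Z/r)}+\sqrt{Zr}.$$

This proves the first claim. The choice $Z=N(ND)^{-1/3}$ gives the second. ∎

**Lemma 2.** *Suppose $\mathcal E_\tau[n]<0$ and $N=\int n\le C\lambda^{-3}\sqrt\ell$. Then $N\ge c\lambda^{-3}\sqrt\ell$ and $\mathcal B\ge c\lambda N$.*

*Proof.* Put $\bar\rho=\mathcal A/(\lambda N)\le1$. By Eqs. (B1) and (B2), $K+\lambda D\lesssim\bar\rho\lambda N$.

We use Hedberg's argument [16]. If $\int_{B_r(x)}n\le\mu r$, then $\psi=\sqrt n$ obeys

$$\psi(x)\le Cr\,\mathsf M|\nabla\psi|(x)+C\sqrt\mu/r,$$

where $\mathsf M$ is the maximal function. Taking $r=2C\sqrt\mu/\psi(x)$ gives $n^2\lesssim\mu(\mathsf M|\nabla\psi|)^2$, and so $\int n^2\lesssim\mu K$. Since $\mathcal A\le\lambda^2\int n^2$, this forces $\lambda^2\mu\gtrsim1$. Lemma 1 allows $\mu=C(N^2\bar\rho)^{1/3}$. Therefore $N\gtrsim\lambda^{-3}$ and $\bar\rho\gtrsim1/\ell$.

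Now repeat the argument with $\mu=C(N^2\bar\rho/\ell)^{1/3}\lesssim\lambda^{-2}$ and $Z=N/\mu\gtrsim\lambda^{-1}$. Lemma 1 allows this $\mu$ for $r\le\lambda^{-3/4}$, which covers all points with $n\ge C\lambda^{-1/2}$. The remaining points contribute $O(\lambda^{3/2}N)\ll\mathcal A$. Hence $N^2\bar\rho\gtrsim\lambda^{-6}\ell$. Both claims follow, the second by Eq. (B4). ∎

Together with Eq. (C1), this gives the order of $N_*$ stated in Theorem 1.

## Appendix D: Dependence on the range

Let $\mathcal E_\tau[n]<0$ and set $\sqrt\alpha=\int h_\tau/\int h\ge1$. Since $F$ decreases, $\alpha^{-2}h(\alpha\rho)\le\sqrt\alpha\,h(\rho)$. Equation (B3) then gives $\mathcal E[n_\alpha]\le\sqrt\alpha\,\mathcal E_\tau[n]<0$, so

$$N_*(1)\le\frac{\int h}{\int h_\tau}\int n .$$

For $\tau=0$ this is Eq. (7).

Let $\int n$ approach $N_*(\tau)$. Lemma 2 gives $\int h_\tau\gtrsim\mathcal B\gtrsim\int\rho$. The region $\rho<\rho_1$ contributes at most $\gamma\rho_1^{3/2}\int\rho$ to $\int h_\tau$, which is less than half of it for a small constant $\rho_1$. On $\rho\ge\rho_1$, the ratio $F(\rho)/F(\tau^2\rho)$ is continuous, smaller than 1, and tends to $\tau$ at infinity. It is therefore at most $1-2c$. Thus $\int h\le(1-c)\int h_\tau$, which proves Theorem 2. ∎

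## Appendix E: Trial state

In the remaining appendices,

$$L=\lambda^{-\kappa},\qquad s_0=\sqrt L,\qquad\vartheta=L^{-1/2}.$$

The symbol $P$ denotes a constant times a fixed power of $L$. Only finitely many such powers occur. We fix $\kappa>0$ so small that $P$ and $\vartheta^{-1}$ are always below $\lambda^{-1/32}$.

Following the idea of Fefferman and de la Llave [17], we write the interaction as a sum of squares:

$$v_d(x-x')=c_\phi\int_1^\infty\!\sigma\,d\sigma\!\int\!dy\,f_\sigma(y-x)f_\sigma(y-x'),\qquad f_\sigma=\partial_z[\sigma^{-3}\phi(\cdot/\sigma)].\tag{E1}$$

The part with $\sigma\le s_0$ has transform $w_0=(k_z^2/k^2)[\chi(k)-\chi(s_0k)]$.

Tile space with cubes $\Lambda$ of side $L$, and let $\Lambda'$ be the points of $\Lambda$ farther than $s_0$ from its walls. For a Dirichlet or Neumann mode $e_k$, a point $y\in\Lambda'$ and $\sigma\le s_0$,

$$\int_\Lambda f_\sigma(y-x)e_k(x)\,dx=\hat\phi(\sigma k)\,\partial_ze_k(y).\tag{E2}$$

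Start from a profile with negative energy and mass at most $(1+\vartheta)N_*$. Dilate it with $\alpha=1-\vartheta^{1/4}$. By Lemma 2 and Eq. (B4), the result $n=\psi^2$ has mass $N=N_*[1+O(\vartheta^{1/4})]$ and

$$\mathcal E[n]\le-c\vartheta^{1/4}\lambda N,\qquad K+\lambda D+\int\rho^2\lesssim\lambda N.\tag{E3}$$

As in Ref. [14], we use a squeezed coherent state with condensate $\psi$. Let $\bar\psi$ be the mean of $\psi$ on $\Lambda$ and put $\rho_\Lambda=\lambda\bar\psi^2$. In cubes with $\rho_\Lambda\le L$, squeeze the normalized Dirichlet modes with $|k|\le L$ by

$$A_k=(1+2\rho_\Lambda w/\epsilon)^{-1/2}.$$

Set $A=1$ on all other modes. The normal and anomalous density matrices are $\mathsf n=(A+A^{-1}-2)/4$ and $\mathsf m=(A-A^{-1})/4$. With $n'(x)=\mathsf n(x,x)$, Wick's theorem gives

$$\langle H\rangle=K+\tfrac12\langle n+n',v*(n+n')\rangle+\sum_{\Lambda,k}\Big[\epsilon_k\mathsf n_k-\tfrac{1-A_k}2\langle\psi e_k,v*(\psi e_k)\rangle\Big]+\tfrac12\iint v\,(\mathsf n^2+\mathsf m^2).$$

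The eigenvalues of $\mathsf n$ and $\mathsf m$ are $O(P\rho_\Lambda)$. Hence $\operatorname{tr}\mathsf n$, $\|n'\|_2^2$ and both squared Hilbert-Schmidt norms are $O(P\lambda N)$. By Cauchy-Schwarz, the last term and the terms with $n'$ total $O(P\lambda^{3/2}N)$. Since $\chi,\hat u\le1$,

$$\langle n,v*n\rangle\le\lambda D+\beta\int\rho^2 .$$

In the sum, the $u$ part is negative and can be dropped. Replacing $\psi$ by $\bar\psi$ costs $O(P\lambda\sqrt{KN})$ by the Poincaré inequality. Equations (E1) and (E2) give $\langle e_k,v_d*e_k\rangle\ge(1-C\vartheta)w_0(k)$. Each squeezed cube thus contributes at most $L^3[e_B(\rho_\Lambda)+C\vartheta\rho_\Lambda]$.

The cubes with $\rho_\Lambda>L$ have $\sum L^3|e_B(\rho_\Lambda)|\lesssim L^{-1}\int\rho^2$. Finally, Eq. (B2) and the Poincaré inequality let us replace $\rho_\Lambda$ by $\rho(x)$ at a cost $O(P\lambda^{3/2}N)$. Therefore

$$\langle H\rangle\le\mathcal E[n]+C\vartheta\lambda N\le-c\vartheta^{1/4}\lambda N.\tag{E4}$$

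The atom number $\hat N$ has mean $N[1+O(P\lambda)]$ and variance $O(N)$. Suppose $E(N')=0$ for $N'=\lceil(1+\vartheta^{1/4})N\rceil$. Since $\hat v\ge0$, we have $H\ge-C\lambda\hat N$. Chebyshev's inequality then gives

$$\langle H\rangle\ge-C\lambda\langle\hat N1_{\hat N>N'}\rangle\ge-C\lambda\vartheta^{-1/2},$$

which contradicts Eq. (E4). Hence $N_c\le N_*(1+C\vartheta^{1/4})$.

## Appendix F: Lower bound on the energy

It suffices to consider real wave functions $\Psi$. For a cube $\Lambda$ of side $d$, condition on which atoms lie in $\Lambda$ and on the positions of all others. Let $M$ be the number of atoms inside, and let $T_\Lambda$ be their kinetic energy in the normalized conditional state.

**Lemma 3.** *Let $f$ be supported in $\Lambda$, with $|f|\le1$ and $\int f=0$. Put $S=\sum_if(x_i)$ and $Y=\sum_{i\ne j}f(x_i)f(x_j)$. In the conditional state, for every $b>0$,*

$$|\langle Y\rangle|\le C\Big[\frac{M(M-1)}b+(b+M)d^2T_\Lambda\Big],\qquad\langle S^2\rangle\le CM(1+d^2T_\Lambda).$$

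*Proof.* Let $p_i$ project $x_i$ onto constants, and put $n_+=\sum_i\|(1-p_i)\Psi\|^2\lesssim d^2T_\Lambda$. The function $S-f(x_i)$ commutes with $p_i$, and $p_if(x_i)p_i=0$. Hence

$$|\langle Y\rangle|\le2\sum_i\|(1-p_i)\Psi\|\,\|(S-f(x_i))\Psi\|\le4\sqrt{Mn_+}\sqrt{M+|\langle Y\rangle|}.$$

This gives $|\langle Y\rangle|\lesssim M\sqrt{n_+}+Mn_+$. Both claims follow, since $Y=0$ for $M\le1$. ∎

Let $s=\lambda^{-1/4}$ and $n_0=\lambda^{1/8}$, and let $\theta\propto\exp(-\sqrt{1+|x|^2/s^2})$ have unit integral. Note that $|\nabla\theta|\le\theta/s$. To each configuration we assign the densities

$$n_s(x)=\sum_i\theta(x-x_i),\qquad\tilde n=(\sqrt{n_s+n_0}-\sqrt{n_0})^2 .$$

They satisfy $0\le n_s-\tilde n\le2\sqrt{n_0n_s}$, so

$$\big|\sqrt{D[n_s]}-\sqrt{D[\tilde n]}\big|\le2\lambda^{1/16}\sqrt N.\tag{F1}$$

**Proposition.** *If $\Psi$ is normalized and $\langle T\rangle\le C\lambda N$, then*

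$$\langle H\rangle\ge(1-C\vartheta)\langle\mathcal E[\tilde n]\rangle-C\vartheta\lambda N.\tag{F2}$$

We call an error *negligible* if its total expectation is $O(\vartheta\lambda N)$. The kinetic energy is bounded through $|\nabla\Psi+X\Psi|^2\ge0$, which gives

$$\langle T\rangle\ge\langle\mathcal L(X)\rangle,\qquad\mathcal L(X)=\tfrac12\operatorname{div}X-\tfrac12|X|^2.\tag{F3}$$

The vector field $X=X^f+X^c$ on $\mathbb R^{3N}$ will have a fine part and a coarse part.

### 1. Splitting the interaction

We have $\chi(s_0k)\ge(1-\vartheta)\hat\theta(k)^2$, and the same bound holds for $\hat u$. For $k\le s^{-1/2}$ this follows from the expansion at $k=0$. For larger $k$ it follows from the rapid decay of $\hat\theta$. Put $S_\sigma(y)=\sum_if_\sigma(y-x_i)$. By Eq. (E1),

$$\sum_{i<j}v\ge\frac\lambda2\sum_\Lambda U_\Lambda-\frac{\lambda N}2v_d(0)+\frac{1-\vartheta}2\Big(\lambda D[n_s]+\beta\lambda^2\!\int n_s^2\Big)-C\lambda^2N,\tag{F4}$$

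where

$$U_\Lambda=c_\phi\int_1^{s_0}\sigma\,d\sigma\int_{\Lambda'}S_\sigma(y)^2\,dy .$$

By averaging over translations, we can place the tiling so that the expected number of atoms within $2s_0$ of a wall is $O(\vartheta N)$. With $\rho_\Lambda=\lambda M/L^3$, we next show that

$$\Big\langle\mathcal L(X^f)+\frac\lambda2\sum_\Lambda U_\Lambda\Big\rangle\ge\Big\langle\sum_\Lambda L^3g(\rho_\Lambda)\Big\rangle-C\vartheta\lambda N.\tag{F5}$$

### 2. Correlation energy of a cube

*Dense cubes, $\rho_\Lambda>L$.* Take $X^f=0$. Here $U_\Lambda\ge0$ suffices, because $g\lesssim\vartheta\rho_\Lambda$.

*Sparse cubes, $M<\lambda^{-1/2}$.* Again take $X^f=0$. Each atom away from the walls contributes at least $v_d(0)-C\vartheta$ to the diagonal part of $U_\Lambda$. This suffices because $L^3g\le\lambda Mv_d(0)/2$. By Lemma 3 with $b=\lambda^{-3/4}$, the off-diagonal parts cost $P(\lambda^{5/4}N+\lambda^{1/4}\langle T\rangle)$ in total, which is negligible.

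*All other cubes.* Write $\rho=\rho_\Lambda$. Let $e_k$ be the Neumann modes with unit mean square, and put $\zeta_k=M^{-1/2}\sum_ie_k(x_i)$.

Subtracting from $S_\sigma$ its average over each transverse section of $\Lambda'$ can only lower $U_\Lambda$. By Eq. (E2), this gives $\lambda U_\Lambda\ge\rho\langle\zeta,Q\zeta\rangle$ with

$$Q_{kl}=c_\phi\int_1^{s_0}\sigma\,d\sigma\,\hat\phi(\sigma k)\hat\phi(\sigma l)\,L^{-3}\int_{\Lambda'}(\partial_ze_k)^\circ(\partial_ze_l)^\circ .$$

The circle denotes that subtraction. The functions $\partial_ze_k$ are orthogonal on $\Lambda$, so $0\le Q\le\operatorname{diag}w_0$. The matrix $Q$ annihilates the modes with $k_z=0$ or $k_\perp=0$. For all other modes, $Q_{kk}\ge(1-C\vartheta)w_0(k)$.

Let $\mathcal M$ consist of those other modes with $|k|\le L$, and let $Q'$ be $(1-\vartheta)Q$ restricted to $\mathcal M$. Then

$$\langle\zeta,Q\zeta\rangle\ge\langle\zeta,Q'\zeta\rangle-\vartheta^{-1}\sum_{|k|>L}w(k)\zeta_k^2 .$$

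By Lemma 3, the last term has expectation $O(L^{-11/2}(1+L^2T_\Lambda))$, and its contribution is negligible. From here on $\zeta\in\mathbb R^{\mathcal M}$, and $\epsilon$ is the diagonal matrix of the $\epsilon_k$.

Define

$$\Omega=(\epsilon^2+2\rho\,\epsilon^{1/2}Q'\epsilon^{1/2})^{1/2}\ge\epsilon,\qquad B=\epsilon^{-1/2}\Omega\,\epsilon^{-1/2}-1\ge0 .$$

Then

$$\epsilon B+B\epsilon+B\epsilon B=2\rho Q'.\tag{F6}$$

Taking the trace shows $\|B\|\le P\rho$.

Let $0\le\omega\le1$ be smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. For atoms in $\Lambda$, set

$$X^f_i=\frac1{2\sqrt M}\sum_kG_k\nabla e_k(x_i),\qquad G=\omega(\lambda^{1/8}|\zeta|^2)\,B\zeta .$$

This field is tangent to the walls, so no boundary terms arise in Eq. (F3). It obeys $|G|\le P\rho\lambda^{-1/16}$, and the Jacobian obeys $\|G'\|\le P\rho$. With $\Gamma_{kl}=M^{-1}\sum_i\nabla e_k(x_i)\cdot\nabla e_l(x_i)$, the cube contributes

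$$\mathcal L(X^f)=\tfrac14\operatorname{tr}\Gamma G'-\tfrac12\langle\zeta,\epsilon G\rangle-\tfrac18\langle G,\Gamma G\rangle .$$

Lemma 3 and $M\ge\lambda^{-1/2}$ give $\langle\|\Gamma-2\epsilon\|\rangle\le P\lambda^{1/4}(1+T_\Lambda)$. Replacing $\Gamma$ by $2\epsilon$ therefore costs $P\lambda^{1/8}\rho(1+T_\Lambda)$.

After this replacement, add $\frac\rho2\langle\zeta,Q'\zeta\rangle$. By Eq. (F6), the sum equals $\frac12\operatorname{tr}\epsilon B$ where $|\zeta|^2\le\lambda^{-1/8}$. Elsewhere the quadratic terms are still nonnegative, because $\omega^2\le\omega\le1$, so the sum is at least $-P\rho$. By Lemma 3, this second region has probability at most $P\lambda^{1/8}(1+T_\Lambda)$. Both errors are negligible, since

$$\sum_\Lambda\langle\rho(1+T_\Lambda)\rangle\lesssim L\lambda N .$$

It remains to estimate $\frac12\operatorname{tr}\epsilon B=\frac12\operatorname{tr}(\Omega-\epsilon)$. Its derivative with respect to $Q'$ is $\frac\rho2\epsilon^{1/2}\Omega^{-1}\epsilon^{1/2}\le\frac\rho2$. Raising $Q'$ to $\operatorname{diag}w$ thus changes it by at most

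$$\tfrac\rho2\sum_{k\in\mathcal M}\big(w(k)-Q'_{kk}\big)\lesssim\vartheta\rho L^3 .$$

The resulting lattice sum is $L^3g(\rho)+O(\rho L^2)$ by Appendix B. This proves Eq. (F5).

### 3. Gradient energy

Let $a=\nabla n_s/(n_s+n_0)$ and $X_i^c=-\frac12(\theta*a)(x_i)$. Direct differentiation gives

$$\tfrac12\operatorname{div}X^c=\frac14\int\frac{|\nabla n_s|^2-\sum_i|\nabla\theta(x-x_i)|^2}{n_s+n_0}.$$

Jensen's inequality gives

$$\tfrac12|X^c|^2\le\frac18\int n_s|a|^2\le\frac18\int\frac{|\nabla n_s|^2}{n_s+n_0}=K[\tilde n].$$

Since $\|\nabla\theta\|_2^2\lesssim s^{-5}$, we obtain

$$\mathcal L(X^c)\ge K[\tilde n]-C\lambda^{9/8}N.\tag{F7}$$

The two fields are nearly orthogonal. Let $\Pi$ be the projection in $\mathbb R^{3N}$ that averages a field over the atoms of each cube. From $|\nabla\theta|\le\theta/s$,

$$|(1-\Pi)X^c|^2\lesssim(L/s)^2K[\tilde n].$$

The bound on $G$ gives $|X^f|^2\le P\lambda^{-1/8}\lambda N$. Every $k\in\mathcal M$ has at least two nonzero components, so $\int_\Lambda\nabla e_k=0$. Lemma 3 then gives $\langle|\Pi X^f|^2\rangle\le P\lambda^{3/8}\lambda N$. Consequently

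$$\langle|X^c\cdot X^f|\rangle\le\big\langle|X^c||\Pi X^f|+|(1-\Pi)X^c||X^f|\big\rangle\le P\lambda^{3/16}\big(\langle K[\tilde n]\rangle+\lambda N\big).\tag{F8}$$

### 4. Matching the densities

The self-energy term in Eq. (F4) turns $g$ into $e_B$. We must now replace $\rho_\Lambda$ by $\lambda\tilde n$.

Let $\rho'$ equal $\lambda(M_\Lambda-\lambda^{-3/4})_+/L^3$ on each cube. By Eq. (B2), replacing $\rho_\Lambda$ by $\rho'$ costs $O(\lambda^{5/4}N)$.

For adjacent cubes $\Lambda_1,\Lambda_2$, apply Lemma 3 to $f=1_{\Lambda_1}-1_{\Lambda_2}$ in a cube of side $2L$ containing both. The function $\rho'$ can jump between them only if that cube holds $M>\lambda^{-3/4}$ atoms. In that case

$$\langle|S|\rangle\le\lambda^{3/8}M+\lambda^{-3/8}\frac{\langle S^2\rangle}M\lesssim\lambda^{3/8}M+\lambda^{-3/8}L^2T_\Lambda .$$

Summing, the expected total variation of $\rho'$ is $O(\lambda^{11/8}N)$. Therefore

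$$\langle\|\rho'-\theta*\rho'\|_1\rangle\lesssim s\lambda^{11/8}N=\lambda^{9/8}N .$$

Moreover, $\theta*\rho'\le(1+CL/s)\lambda n_s$. Since $e_B$ is decreasing and Lipschitz, $\sum_\Lambda L^3e_B(\rho_\Lambda)\ge\int e_B(\lambda n_s)$ up to a negligible error.

Finally, we pass from $n_s$ to $\tilde n$. We use $n_s\ge\tilde n$ for the quadratic term, $|e_B'|\lesssim\sqrt\rho$ for $e_B$, and Eq. (F1) for $D$. Combining Eqs. (F3)–(F5), (F7) and (F8), we recover Eq. (B1) for $\tilde n$, with a factor $1-C\vartheta$ on its positive terms and negligible errors. Since $|e_B|\lesssim\rho$, Eq. (F2) follows. ∎

## Appendix G: Absence of bound states below threshold

Let $N\le(1-\vartheta^{1/4})N_*$. We show that $H\ge0$. The additive error in Eq. (F2) could hide a dilute, weakly bound state, so dilute configurations need a separate argument.

### 1. Localization

Put $D_0=\vartheta^{1/3}N$. Choose a Lipschitz function $\xi$ of $\sqrt{D[n_s]/D_0}$ that equals 0 below 1 and $\pi/2$ above 2. With $\Psi_1=\Psi\cos\xi$ and $\Psi_2=\Psi\sin\xi$, the IMS localization formula reads

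$$\langle\Psi,H\Psi\rangle=\sum_{a=1,2}\langle\Psi_a,(H-J)\Psi_a\rangle,\qquad J=\tfrac12|\nabla\xi|^2 .$$

Since $|\nabla_i\sqrt D|\le\|\nabla\theta\|_2$, we have $J\lesssim s^{-5}\vartheta^{-1/3}1_{D\ge D_0}$. In particular, $J\le\vartheta\lambda N$.

We also have

$$D\le\int n_s^2\lesssim s^{-3}N+s^{-1}\sum_{i\ne j}|x_i-x_j|^{-2}.$$

Hardy's inequality bounds the last sum by $8NT$. Thus $1_{D\ge D_0}\lesssim\vartheta^{-1/3}s^{-1}T$, and so $J\le\lambda T$ as quadratic forms.

### 2. Dense configurations

On the support of $\Psi_2$, Eq. (F1) gives $D[\tilde n]\ge D_0/4$. Apply Eq. (B4) to $\tilde n$ with $\alpha=1-\vartheta^{1/4}$. The dilated profile has mass below $N_*$, so its energy is nonnegative. Together with Eq. (B1), this gives two bounds:

$$\mathcal E[\tilde n]\ge c\vartheta^{1/4}\mathcal B,\qquad\mathcal E[\tilde n]\ge\tfrac18\lambda D_0-C\mathcal A .$$

If $C\mathcal A\le\lambda D_0/16$, we use the second. Otherwise Eq. (B4) gives $\mathcal B\gtrsim\vartheta^{1/2}\lambda N$, and we use the first. In either case,

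$$\mathcal E[\tilde n]\gtrsim\vartheta^{3/4}\lambda N .$$

This exceeds both $J$ and the error in Eq. (F2). If the normalized $\Psi_2$ violates the kinetic bound of the Proposition, then $H\ge T-C\lambda N$ already suffices. Hence $\langle\Psi_2,(H-J)\Psi_2\rangle\ge0$.

### 3. Dilute configurations

We drop the term $u\ge0$. For $b\ge2$, Lemma 3 implies

$$-\langle Y\rangle\le C\Big[bd^2T_\Lambda+M\min\Big(1,\frac{M-1}b\Big)\Big].$$

For $M>b$ this uses only $Y\ge-M$.

Apply this bound to each square in Eq. (E1), in the cube of side $2\sigma$ centered at $y$, with $b=c_1\sqrt\sigma/\lambda$. Since $|f_\sigma|\lesssim\sigma^{-4}$, the kinetic terms total $Cc_1T\int_1^\infty\sigma^{-3/2}d\sigma$. This is at most $T/4$ for small $c_1$.

Let $\nu_i(r)$ count the other atoms within distance $r$ of $x_i$. The remaining terms are bounded by $\sum_iV_i$, where

$$V_i=C\lambda\int_1^\infty\sigma^{-4}\min\big(1,\lambda\sigma^{-1/2}\nu_i(4\sigma)\big)\,d\sigma\lesssim\min\Big(\lambda,\ \lambda^2\sum_{j\ne i}(1+|x_i-x_j|)^{-7/2}\Big).$$

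Thus

$$H\ge\tfrac34T-\sum_iV_i.\tag{G1}$$

Fix all atoms except $i$, at positions for which $\Psi_1$ does not vanish identically. They then belong to a configuration with $D\le4D_0$. By Lemma 1 and Eq. (C1), every ball of radius $r\ge s$ contains at most $\mu r$ of them, with

$$\mu\lesssim(ND_0)^{1/3}\lesssim\vartheta^{1/9}\lambda^{-2}\ell^{1/3}.$$

Regard $V_i$ as a potential for atom $i$. Use its first bound within distance $s$ of a point $x$, and its second bound outside. Summing over dyadic shells gives

$$\sup_x\int\frac{V_i(y)}{|x-y|}\,dy\lesssim\lambda s^2+\lambda^2\sup_x\sum_{j\ne i}\frac1{s+|x-x_j|}\lesssim\lambda^{1/2}+\vartheta^{1/9}\ell^{4/3}\longrightarrow0 .$$

For any $V\ge0$, the Schur test applied to the Birman-Schwinger kernel gives

$$\int V|\psi|^2\le\sup_x\int\frac{V(y)\,dy}{4\pi|x-y|}\ \int|\nabla\psi|^2 .$$

Hence $\sum_iV_i\le T/4$ on $\Psi_1$ for small $\lambda$. With Eq. (G1) and $J\le\lambda T$, we find $\langle\Psi_1,(H-J)\Psi_1\rangle\ge0$.

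It follows that $E(N)=0$ for all $N\le(1-\vartheta^{1/4})N_*$. Together with Appendix E, this proves Theorem 1 with $p=\kappa/8$. ∎
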